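\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Equivariant branes through traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Heller--Schaposnik classification of finite group actions which give mid-dimensional $(B,B,B)$-branes of flat $\SL(2,\C)$-connections is deduced from one trace identity, in which the fixed points contribute a sum of squares. A short proof that irreducible equivariant flat $G_\C$-connections form $(B,B,B)$-branes is included.
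\end{abstract}

\maketitle

\section{Introduction - mid-dimensional branes and fixed points}

The subject of this note is the space of flat $G_\C$-connections on a compact connected Riemann surface $\Sigma$ of genus $g\geq2$ which are equivariant under a finite group $\Gamma$ of holomorphic automorphisms. Here $G_\C$ is a connected complex reductive group with maximal compact subgroup $G$. A solution $(A,\Phi)$ of Hitchin's equations $F_A+[\Phi,\Phi^*]=0$, $\bar\partial_A\Phi=0$ determines both a Higgs bundle and a flat connection $\nabla_A+\Phi+\Phi^*$. In this way the moduli space $\CM$ of irreducible flat connections acquires a hyper-K\"ahler metric, with complex structures $I,J,K$ \cite{Hit}. In the terminology of \cite{KW}, a submanifold which is complex for all three structures is the support of a \emph{$(B,B,B)$-brane}. Only supports are considered below, and all dimensions are complex.

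Symmetries of $\Sigma$ are a natural source of branes. Baraglia and Schaposnik \cite{BS} treated anti-holomorphic involutions, and Heller and Schaposnik \cite{HS} treated finite groups of holomorphic automorphisms. We give shorter proofs of the two theorems of \cite{HS} which construct the resulting branes and classify the mid-dimensional ones. The construction is the content of Section \ref{sec:equiv}:

\smallbreak
\noindent{\bf Theorem \ref{thm:brane}} (Heller--Schaposnik): {\it The classes of irreducible $\Gamma$-equivariant flat $G_\C$-connections form a subset of $\CM$ each of whose connected components is a hyper-K\"ahler submanifold, that is, a $(B,B,B)$-brane.}
\smallbreak

For $G_\C=\SL(2,\C)$ the moduli space $\CM^g_{dR}$ of all flat connections has dimension $6g-6$. The classification, which is our main concern, is proved in Section \ref{sec:mid}:

\smallbreak
\noindent{\bf Theorem \ref{thm:mid}} (Heller--Schaposnik): {\it Suppose that the moduli space of $\Gamma$-equivariant flat $\SL(2,\C)$-connections has a component of dimension $3g-3$. Then either}
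\begin{itemize}
\item[(I)] {\it $\Gamma=\Z_2$ and the action is free, or}
\item[(II)] {\it $g=3$, the surface $\Sigma$ is hyperelliptic, and $\Gamma=\Z_2\times\Z_2$ is generated by the hyperelliptic involution and an involution with $4$ fixed points.}
\end{itemize}
\smallbreak

The argument of \cite{HS} descends to singular connections on $\Sigma/\Gamma$, controls their local monodromy, and shows that pull-back followed by desingularization is an immersion. The dimension formula for punctured surfaces is then applied in turn to subgroups of $\Gamma$ of the form $\Z_p$, $\Z_4$ and $\Z_2\times\Z_2$. The proof given here stays on $\Sigma$ and treats the whole group at once. For an equivariant flat bundle $E$, a fixed point $p$ of $\varphi\in\Gamma$ contributes $|\tr(\varphi|E_p)|^2$ to the Lefschetz number of $\End E$. Since these terms are non-negative, one gets $|\Gamma|\leq4$ directly, and the same identity, together with the action of $\Gamma$ on $\det E$, identifies the two cases. No result of \cite{HS} is used. As in the proof in \cite{HS}, a component means one of the branes of Theorem \ref{thm:brane}. We check in Section \ref{sec:red} that admitting reducible connections changes nothing.

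The tools are classical. The trace identity is the Lefschetz formula averaged over $\Gamma$, and is a form of Weil's formula for Fuchsian groups \cite{Weil}; see \cite{LL,Porti} for its use in dimension counts, and \cite{Katz} for the Euler characteristic of $\End E$. Equivariant determinants appear in the work of Andersen and Grove \cite{AG}. That fixed loci of hyper-K\"ahler automorphisms are hyper-K\"ahler is a standard principle, used to construct branes in \cite{GR,HoS}. What this note adds is the short route from these tools to the two theorems.

The fixed loci have been studied in several works since \cite{HS}. Garc\'ia-Prada and Wilkin \cite{GW} describe them through twisted equivariant structures, a description extended in \cite{BBG,Bar}. Biswas, Heller and Schaposnik \cite{BHS} consider higher rank, and Arthamonov and Pribytok \cite{AP} compute the rank two loci in genus $2$. We know of no earlier proof of Theorem \ref{thm:mid} other than the original one.

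\section{Equivariant connections and their moduli}\label{sec:equiv}

We work on the trivial bundle over $\Sigma$. The action of $\Gamma$ is assumed faithful, as is implicit in the classification; the proof of Theorem \ref{thm:brane} does not need this. A \emph{lift} of $\varphi\in\Gamma$ is a bundle automorphism covering $\varphi$. For $G_\C=\SL(n,\C)$ we follow \cite{HS} in allowing all linear automorphisms of $\Sigma\times\C^n$ covering $\varphi$, with no condition on the determinant.

\begin{definition}
A flat connection $\nabla$ is \emph{$\Gamma$-equivariant} if the elements $\varphi\in\Gamma$ have lifts $\tilde\varphi$ preserving $\nabla$ such that $\varphi\mapsto\tilde\varphi$ is a homomorphism.
\end{definition}

Let $Z$ be the centre of $G_\C$, replaced by the scalars $\C^*$ when $G_\C=\SL(n,\C)$. A flat connection is \emph{irreducible} if it is reductive and the only lifts of the identity preserving it are the constants in $Z$. For $\SL(n,\C)$ and $\GL(n,\C)$ this is the usual notion, by Schur's lemma.

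\subsection{Traces of finite group actions}
Let $h$ be the order of $\Gamma$, let $\gamma$ be the genus of $\Sigma/\Gamma$, and consider the finite set
\[F=\{(\varphi,p)\in\Gamma\times\Sigma\mid \varphi\neq1,\ \varphi(p)=p\}.\]

\begin{lemma}\label{lem:trace}
Let $W\to\Sigma$ be a flat vector bundle with a lift of the action of $\Gamma$ preserving the connection. Then
\[h\sum_{i=0}^2(-1)^i\dim H^i(\Sigma,W)^\Gamma=(2-2g)\rk W+\sum_{(\varphi,p)\in F}\tr(\varphi|W_p).\]
\end{lemma}

\begin{proof}
Lift to $\Sigma$ a triangulation of $\Sigma/\Gamma$ having the branch values among its vertices. The alternating trace of $\varphi$ on $H^*(\Sigma,W)$ equals its alternating trace on cellular cochains. For $\varphi=1$ this is $(2-2g)\rk W$. Any other $\varphi$ moves every edge and every face, so only its fixed vertices $p$ contribute, each by $\tr(\varphi|W_p)$. Now sum over $\Gamma$, using $\sum_\varphi\tr(\varphi|V)=h\dim V^\Gamma$ for a representation $V$.
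\end{proof}

Since $H^*(\Sigma,\C)^\Gamma=H^*(\Sigma/\Gamma,\C)$, the case $W=\C$ is the Riemann--Hurwitz formula
\begin{equation}\label{eq:RH}
h(2\gamma-2)+|F|=2(g-1).
\end{equation}

\subsection{The $(B,B,B)$-branes}
We use the following parts of the standard construction of $\CM$, none of which involves $\Gamma$ (see \cite[\S\S5--6]{Hit} and \cite{Don}, and \cite{Cor,Fuj} for general groups).
\begin{itemize}
\item[(a)] The map $(A,\Phi)\mapsto\nabla=\nabla_A+\Phi+\Phi^*$ identifies $\CM$ with the irreducible solutions of Hitchin's equations modulo unitary, i.e.\ $G$-valued, gauge transformations. For the complex structure $J$ the tangent space is $H^1(\Sigma,\ad\nabla)$.
\item[(b)] The hyper-K\"ahler structure of $\CM$ is induced by a flat one on the affine space of pairs $(A,\Phi)$. The latter depends only on the complex structure of $\Sigma$ and an invariant inner product on the Lie algebra of $G$.
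\item[(c)] Given an irreducible solution $x=(A,\Phi)$, let $U_x$ be the set of solutions $x+a$ with $\|a\|<\varepsilon$ and with $a$ orthogonal in $L^2$ to the gauge orbit at $x$. For small $\varepsilon$ this slice maps bijectively onto a neighbourhood of $[x]$ in $\CM$. Here $\|\cdot\|$ is a Sobolev norm, which we define using $A$ and the hyperbolic metric of $\Sigma$.
\end{itemize}

\begin{theorem}\label{thm:brane}
The classes of irreducible $\Gamma$-equivariant flat $G_\C$-connections form a union of connected components of the fixed locus $\CM^\Gamma$. Each component is a hyper-K\"ahler submanifold of $\CM$, with tangent space $H^1(\Sigma,\ad\nabla)^\Gamma$ at $[\nabla]$. In particular its dimension is even.
\end{theorem}

\begin{proof}
By (a) and (b), the group $\Gamma$ acts on $\CM$ by isometries which commute with $I,J,K$. Near a fixed point, the exponential map identifies $\CM^\Gamma$ with the subspace of invariant tangent vectors, and this subspace is preserved by $I,J,K$. So the components of $\CM^\Gamma$ are hyper-K\"ahler submanifolds with the stated tangent spaces.

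Equivariant classes are fixed, and it remains to see that equivariance is a locally constant property on $\CM^\Gamma$. Given $[x]\in\CM^\Gamma$, choose for each $\varphi$ a unitary lift $u_\varphi$ fixing $x$. It preserves everything used to define $U_x$, and hence $U_x$ itself. If $y\in U_x$ and $[y]\in\CM^\Gamma$, then $y$ and $u_\varphi y$ are gauge equivalent points of $U_x$, so $u_\varphi y=y$ by (c). By irreducibility, the lifts of $\varphi$ which preserve the flat connection of $y$ are therefore the elements of $Zu_\varphi$. These sets do not depend on $y$, so neither does the existence of a homomorphism $\varphi\mapsto\tilde\varphi\in Zu_\varphi$.
\end{proof}

\section{Branes of half dimension}\label{sec:mid}

From now on $G_\C=\SL(2,\C)$. Let $E$ be the flat rank two bundle of an irreducible $\Gamma$-equivariant connection, with a chosen lift of the action. For $(\varphi,p)\in F$ write $\varphi_p\in\GL(E_p)$ for the action on the fibre. The parallel sections of the trivial flat bundle $\det E$ form a line, on which $\Gamma$ acts by a character $\delta\colon\Gamma\to\C^*$. Evaluating at $p$ gives
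\begin{equation}\label{eq:det}
\det\varphi_p=\delta(\varphi)\qquad\text{for all }(\varphi,p)\in F.
\end{equation}

\begin{proposition}\label{prop:squares}
The dimension $d$ of the brane through $E$ satisfies
\begin{equation}\label{eq:squares}
h(d+2\gamma-2)+\sum_{(\varphi,p)\in F}|\tr\varphi_p|^2=8(g-1).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:trace} to $W=E\otimes E^*=\C\oplus\End_0E$. The trace-free part has $H^0=0$ by Schur's lemma, $H^2=0$ by Poincar\'e duality, and $\dim(H^1)^\Gamma=d$ by Theorem \ref{thm:brane}. Hence the left side in the lemma is $h(2-2\gamma-d)$. As $\varphi_p$ has finite order, $\tr(\varphi|W_p)=\tr(\varphi_p)\tr(\varphi_p^{-1})=|\tr\varphi_p|^2$.
\end{proof}

\begin{theorem}\label{thm:mid}
Let $\Gamma$ be a finite group of holomorphic automorphisms of a compact Riemann surface $\Sigma$ of genus $g\geq2$. Suppose that the moduli space of $\Gamma$-equivariant flat $\SL(2,\C)$-connections has a component of dimension $3g-3$. Then either
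\begin{itemize}
\item[(I)] $\Gamma=\Z_2$ and the action is free, or
\item[(II)] $g=3$, the surface $\Sigma$ is hyperelliptic, and $\Gamma=\Z_2\times\Z_2$ is generated by the hyperelliptic involution and an involution with $4$ fixed points.
\end{itemize}
\end{theorem}

\begin{proof}
The dimension $d=3(g-1)$ is even, so $g\geq3$ and $d+2\gamma-2\geq2(g-1)$. By \eqref{eq:squares} it follows that $h\leq4$, and that $h=4$ forces $g=3$, $\gamma=0$ and $\tr\varphi_p=0$ on all of $F$. Subtracting \eqref{eq:RH} from \eqref{eq:squares} gives
\begin{equation}\label{eq:diff}
\sum_{(\varphi,p)\in F}\bigl(|\tr\varphi_p|^2-1\bigr)=3(g-1)(2-h).
\end{equation}
This excludes $h=1$, for which the sum is empty. It also excludes $h=3$: a sum of two cube roots of unity has modulus $1$ or $2$, so the left side cannot be negative.

If $h=2$, let $\varphi$ be the generator. By \eqref{eq:det}, either every $\varphi_p$ is $\pm\Id$ or every $\varphi_p$ has eigenvalues $1,-1$. So the terms in \eqref{eq:diff} are all $3$ or all $-1$. Their sum is zero, hence $F$ is empty, which is (I).

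If $h=4$, then $|F|=12$ by \eqref{eq:RH}. For $(\varphi,p)\in F$ the matrix $\varphi_p$ is traceless, so $\varphi_p^2=-\delta(\varphi)\Id$ by Cayley--Hamilton. This has non-zero trace, so $(\varphi^2,p)\notin F$. Thus $\varphi^2=1$, and $\delta(\varphi)=-1$. A character takes the value $-1$ on at most half of a group, so the twelve fixed points belong to at most two involutions. By Riemann--Hurwitz, an involution of $\Sigma$ with quotient of genus $\gamma'$ has $8-4\gamma'$ fixed points. There are therefore exactly two such involutions, with $8$ and $4$ fixed points. They generate $\Gamma=\Z_2\times\Z_2$, and the first has $\gamma'=0$, which is (II).
\end{proof}

\begin{remark}
Dimensions alone would not suffice. The sign changes of the coordinates give an action of $\Z_2\times\Z_2$ on the non-hyperelliptic curve $x^4+y^4+z^4=0$ in which all three involutions have $4$ fixed points, and \eqref{eq:squares} would hold with $d=6$ if all traces vanished. This is ruled out because $\delta$ cannot be $-1$ on all three involutions. The genus count in the arXiv version of \cite{HS} records the fixed points of only two involutions, so this configuration is not discussed there.
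\end{remark}

\section{Some remarks on reducible connections}\label{sec:red}

One could also read the word \emph{component} in Theorem \ref{thm:mid} as allowing components made up entirely of reducible connections. We show that none of these is mid-dimensional. Regard $\CM^g_{dR}$ as the character variety, and let $X$ be the Zariski closure in it of the set of all equivariant classes.

\begin{proposition}
Every irreducible component $Y$ of $X$ of dimension $3g-3$ meets $\CM$.
\end{proposition}

\begin{proof}
The reducible locus $R$ is the image of the $2g$-dimensional torus $\Hom(\pi_1\Sigma,\C^*)$ under the finite map $L\mapsto L\oplus L^{-1}$. Suppose that $Y\subset R$, and let $\varphi\in\Gamma$. The preimage of $Y$ lies in the union of the two subgroups $\{\varphi^*L=L^{\pm1}\}$, whose Lie algebras are the $\pm1$-eigenspaces of $\varphi$ on $H^1(\Sigma,\C)$. These have even dimension by the Hodge decomposition, and $3g-3>2g-2$, so $\varphi$ acts as $\pm1$. By \eqref{eq:RH}, applied to cyclic groups, only the identity acts as $1$. Moreover $\Gamma$ is non-trivial, since $\CM^g_{dR}$ is irreducible of dimension $6g-6$ \cite{RBC}. So $\Gamma$ is generated by a hyperelliptic involution.

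Then $\pi_1\Sigma$ is the subgroup of even words in the orbifold group
\[\langle c_1,\dots,c_{2g+2}\mid c_i^2=c_1\cdots c_{2g+2}=1\rangle.\]
Let $V$ be the variety of representations of this group which send each $c_i$ into the two-dimensional conjugacy class of ${\rm diag}(1,-1)$. It is a fibre of the product map to $\SL(2,\C)$, so it has dimension at least $4g+1$ at every point. Restriction to $\pi_1\Sigma$ maps $V$ to $X$. If $L^2\neq1$, the fibre over $L\oplus L^{-1}$ is the three-dimensional conjugacy class of the representation induced from $L$, because $c_1$ exchanges the $L$- and $L^{-1}$-eigenspaces of $\pi_1\Sigma$. These fibres fill a set of dimension $2g+3<4g+1$, and the classes with $L^2=1$ are finite in number. Hence each class with $L^2\neq1$, and so each point of $R$, is a limit of points of $X\setminus R$. Thus $Y$ lies in the closure of $X\setminus Y$, which is impossible for an irreducible component.
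\end{proof}

By Theorem \ref{thm:brane}, the set $X\cap\CM$ is a union of connected components of the smooth variety $\CM^\Gamma$ and consists of equivariant classes. So $Y\cap\CM$ is one of the branes of that theorem, of dimension $3g-3$, and Theorem \ref{thm:mid} holds under the wider reading too.

\end{document}
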